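\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,times,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PR}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Tilings, Networks and Positive Real Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C20 (Primary), 94C05, 32A08, 30E05 (Secondary)}
\keywords{Tilings by rectangles, electrical networks, positive real
  functions, Agler decompositions, interpolation}

\begin{document}

\begin{abstract}
  Freiling, Laczkovich and Rinne showed that a rectangle tiled by
  rectangles of ratios $c_1,\dots,c_n$ has ratio $C(c_1,\dots,c_n)$,
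  where $C$ is a homogeneous positive real rational function with
  rational coefficients.  The converse is true for $n\le2$, and Prasolov
  and Skopenkov asked whether it is true for $n\ge3$.  We show that it
  fails already for three ratios, and that these can be algebraic: $1$,
  $4\cos^2(\pi/13)$ and $4\cos^2(\pi/17)$.  More precisely, the converse
  holds for all functions of $n$ variables and degree at most $d$
  exactly when $n\le2$, or $d=1$, or $(n,d)=(3,2)$.  The last case rests
  on an explicit family of plane networks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\Pi^n$ denote the product of $n$ right half-planes,
\begin{equation*}
  \Pi^n=\{z\in\mathbb C^n:\re z_j>0,\ j=1,\dots,n\}.
\end{equation*}
For $K=\Q$ or $\R$, the class $\PR_n(K)$ consists of the rational
functions $C\in K(z_1,\dots,z_n)$ which are homogeneous of degree one,
are holomorphic on $\Pi^n$, and have positive real part there.  By the
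\textit{degree} of $C$ we mean the degree of its numerator in lowest
terms.

All rectangles have horizontal and vertical sides, and the
\textit{ratio} of a rectangle is its width divided by its height.  A
\textit{tiling} is a decomposition into finitely many rectangles with
disjoint interiors.  Tiles may have any size, and a ratio may be used
any number of times.

Dehn \cite{Dehn} proved that a rectangle can be tiled by squares if and
only if its ratio is rational.  The extension to several shapes is the
following theorem of Freiling, Laczkovich and Rinne, which we quote in
the form given by Prasolov and Skopenkov.

\begin{theorem}[\cite{FLR}, \cite{PS}]
  \label{thm:FLR}
  Let $c,c_1,\dots,c_n$ be positive numbers, and consider the following
  statements.
  \begin{enumerate}[(i)]
  \item A rectangle of ratio $c$ can be tiled by rectangles of ratios
    $c_1,\dots,c_n$;
  \item $c=C(c_1,\dots,c_n)$ for some $C\in\PR_n(\Q)$.
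  \end{enumerate}
  Then (i) implies (ii).  If $n\le2$, then (ii) implies (i).
\end{theorem}

The case of a square and the two ratios $c_1$, $1/c_1$ had been settled
earlier by Freiling and Rinne \cite{FR} and by Laczkovich and Szekeres
\cite{LS}, in terms of the algebraic conjugates of $c_1$.  Prasolov and
Skopenkov \cite[Section~1]{PS} posed the problem of whether (ii) implies
(i) when $n\ge3$.  We know of no published answer.

In this paper we show that the answer is no for every $n\ge3$.  The
essential case is $n=3$, and we give a counterexample there in which all
the ratios are algebraic.  We also determine the pairs $(n,d)$ for which
the implication holds for every $C$ of degree at most $d$.  Besides the
known case $n\le2$ and the trivial case $d=1$, there is exactly one such
pair, namely $(3,2)$.

Since the work of Brooks, Smith, Stone and Tutte \cite{BSST}, tilings
have been studied as electrical networks.  The conductance of a network
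with $n$ kinds of elements is a Schur complement of a linear pencil with
positive semidefinite coefficients.  Such functions were studied by
Bessmertny\u{\i} \cite{Bes}, and they have decompositions into positive
kernels of the type introduced by Agler \cite{Ag}.  In circuit terms, a
general pencil corresponds to a network in which ideal transformers are
allowed.  For circuits made of resistors, inductors and capacitors, Bott
and Duffin \cite{BD} showed that transformers can always be dispensed
with.  Our counterexamples are given by pencils with integer
coefficients, so the existence of positive kernels is not the
obstruction.  What fails is a sign condition on the functions which make
up the kernels.

The argument combines three known ideas.  Real zeros restrict the
functions which can occur in a sum of squares; see Knese \cite{Kn} for
the uniqueness of Agler decompositions obtained in this way.  The
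maximum principle, known in circuit theory as the no-amplification
property \cite{Ced}, forces some of these functions to be nonnegative.
Finally, a rational function of low degree can be determined within its
class by its values on a finite grid, as in Scheinker's theorem for the
polydisk \cite{Sch}.  Following \cite{FR} and \cite{LS}, we obtain the
interpolation nodes from algebraic conjugates.  The versions of these
three facts which we need are proved below.

\section{Preliminaries and Main Results}
\label{sec:prelim}

We first fix the language of networks and recall its relation to
tilings.  The two main theorems are then stated.

\subsection{Networks and their kernels}
\label{subsec:networks}

A \textit{network with $n$ kinds} is a finite connected graph, possibly
with multiple edges, with two distinct vertices $a$ and $b$ called the
terminals.  Each edge $e$ has a \textit{kind} $j(e)\in\{1,\dots,n\}$, a
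real \textit{weight} $\gamma_e>0$, and an arbitrary orientation.  For a
function $v$ on the vertices, $dv(e)$ is its increment along $e$.

Given $z\in\Pi^n$, assign to $e$ the conductance $\gamma_ez_{j(e)}$.  The
\textit{potential} $u_z$ is the function on the vertices with
$u_z(a)=0$, $u_z(b)=1$ and
\begin{equation}
  \label{eq:kirchhoff}
  \sum_e\gamma_ez_{j(e)}\,du_z(e)\,dv(e)=0
  \quad\text{whenever }v(a)=v(b)=0.
\end{equation}
This is Kirchhoff's law at the vertices other than the terminals.  It is
a linear system with matrix $L(z)=\sum z_jL_j$, where the $L_j$ are real
and positive semidefinite.  By connectedness $L(\one)$ is positive
definite, where $\one=(1,\dots,1)$.  Hence $D(z)=\det L(z)$ has no zeros
in $\Pi^n$, and $u_z$ exists and is unique.  The \textit{drop}
$\delta_e(z)=du_z(e)$ is a real rational function, homogeneous of degree
zero, and $D\delta_e$ is a polynomial.

By \eqref{eq:kirchhoff}, the quantity
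\begin{equation}
  \label{eq:F}
  F(z)=\sum_e\gamma_ez_{j(e)}\,\delta_e(z)\,dv(e)
\end{equation}
is the same for all $v$ with $v(a)=0$ and $v(b)=1$.  It is the
\textit{conductance} of the network.  The choice $v=\overline{u_z}$ shows
that $F\in\PR_n(\R)$, and $F\in\PR_n(\Q)$ if the weights are rational.
Taking $v=u_w$ and then exchanging $z$ and $w$ gives the kernel
decomposition
\begin{equation*}
  F(z)-F(w)=\sum_{j=1}^n(z_j-w_j)\sum_{j(e)=j}
  \gamma_e\,\delta_e(z)\,\delta_e(w).
\end{equation*}
In particular,
\begin{equation}
  \label{eq:rayleigh}
  \partial_jF=\sum_{j(e)=j}\gamma_e\,\delta_e^2 .
\end{equation}

\subsection{Plane networks and tilings}
\label{subsec:plane}

A \textit{plane network} is one drawn in the plane without crossings,
with both terminals on the outer face.  We use the following classical
correspondence.

\begin{theorem}[\cite{BSST}; see also \cite{PS}]
  \label{thm:BSST}
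  If a rectangle of ratio $c$ is tiled by rectangles of ratios
  $c_1,\dots,c_n$, then $c=F(c_1,\dots,c_n)$, where $F$ is the
  conductance of a plane network with $n$ kinds and all weights equal to
  $1$.  Conversely, if $F$ is the conductance of a plane network and
  $c_1,\dots,c_n>0$, then a rectangle of ratio $F(c_1,\dots,c_n)$ can be
  tiled by rectangles whose ratios are among the numbers
  $\gamma_ec_{j(e)}$.
\end{theorem}

Call a function \textit{planar} if it is the conductance of a plane
network with rational weights.  A rectangle of ratio $(k/l)c_j$, cut
into $k$ equal columns and $l$ equal rows, is tiled by rectangles of
ratio $c_j$.  So if $C$ is planar, a rectangle of ratio
$C(c_1,\dots,c_n)$ can be tiled by rectangles of ratios $c_1,\dots,c_n$.

Parallel connection shows that sums of planar functions are planar.
Positive rational multiples of planar functions are planar, and so are
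the functions obtained by replacing the variables by sums of variables
with positive rational coefficients.

\subsection{The counterexample and the classification}
\label{subsec:main}

Define the forms
\begin{align*}
  p&=1055z_1z_2z_3+(z_1^2z_2+z_2^2z_3+z_3^2z_1)
     +10(z_1^2z_3+z_2^2z_1+z_3^2z_2),\\
  q&=z_1^2+z_2^2+z_3^2+63(z_1z_2+z_2z_3+z_3z_1).
\end{align*}

\begin{theorem}
  \label{thm:three}
  The function $C_0=p/q$ belongs to $\PR_3(\Q)$ and is not the
  conductance of any network.  If
  \begin{equation*}
    c_1=4\cos^2(\pi/13),\qquad c_2=4\cos^2(\pi/17),
  \end{equation*}
  then a rectangle of ratio $C_0(c_1,c_2,1)$ cannot be tiled by squares
  and rectangles of ratios $c_1$ and $c_2$.
\end{theorem}

Neither the number of variables nor the degree can be lowered, as the
second theorem shows.

\begin{theorem}
  \label{thm:main}
  Let $n,d\ge1$.  The following are equivalent.
  \begin{enumerate}[(i)]
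  \item Every $C\in\PR_n(\Q)$ of degree at most $d$ is planar;
  \item every such $C$ is the conductance of a network with $n$ kinds;
  \item for every such $C$ and all $c_1,\dots,c_n>0$, a rectangle of
    ratio $C(c_1,\dots,c_n)$ can be tiled by rectangles of ratios
    $c_1,\dots,c_n$;
  \item statement (iii) holds whenever $c_1,\dots,c_n$ are algebraic;
    and
  \item $n\le2$, or $d=1$, or $(n,d)=(3,2)$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  A function which is not a conductance gives at once a counterexample
  with algebraically independent ratios.  For algebraic ratios more is
  needed, since infinitely many functions in $\PR_n(\Q)$ may take the
  same value at $(c_1,\dots,c_n)$, and a tiling could come from any of
  them.  The interpolation argument of
  Subsection~\ref{subsec:grid} deals with this.
\end{remark}

\subsection{Organization}
\label{subsec:organization}

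Section~\ref{sec:ingredients} contains a necessary condition for a
function to be a conductance, the uniqueness theorem for grids, and the
construction of plane networks.  Theorems~\ref{thm:three}
and~\ref{thm:main} are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:examples} gives some examples.

\section{Ingredients}
\label{sec:ingredients}

Throughout, $\R_+^n$ denotes the open positive orthant.

\subsection{A sign condition}
\label{subsec:sign}

The first lemma bounds the degree of the drops in terms of the
conductance alone, however large the network may be.

\begin{lemma}
  \label{lem:drops}
  Suppose a network has conductance $F=P/Q$, where $P$ and $Q$ are real
  forms, and let $W_j$ be the polynomial $Q^2\partial_jF$.  If $e$ has
  kind $j$, then $Q\delta_e$ is either zero or a real form of the same
  degree as $Q$, and it vanishes at every real zero of $W_j$.
\end{lemma}

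\begin{proof}
  Write $Q\delta_e=N/D$ with $N$ a real polynomial.  By
  \eqref{eq:rayleigh},
  \begin{equation}
    \label{eq:bound}
    \gamma_e\,(N/D)^2\le W_j
  \end{equation}
  at all real points where $D\ne0$.

  Use coordinates $z=x+s\one$ with $x_n=0$.  As a polynomial in $s$,
  \begin{equation*}
    D(x+s\one)=\det\bigl(L(x)+sL(\one)\bigr)
  \end{equation*}
  has the constant leading coefficient $\det L(\one)>0$.  We can
  therefore divide, obtaining polynomials $G$ and $R$ in $(x,s)$ with
  $N=GD+R$ and $\deg_sR<\deg_sD$.

  Fix a real $x$.  Since $L(x)$ is symmetric and $L(\one)$ is positive
  definite, the zeros of $D$ in $s$ are all real.  By \eqref{eq:bound},
  $N/D$ has no real pole in $s$.  It is thus a polynomial in $s$, and
  $R(x,\cdot)=0$.  As $x$ was arbitrary, $R=0$ and $Q\delta_e=G$ is a
  polynomial.  It is homogeneous of the degree of $Q$ because $\delta_e$
  is homogeneous of degree zero.  By continuity $\gamma_eG^2\le W_j$ on
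  all of $\R^n$, which gives the last assertion.
\end{proof}

\begin{proposition}
  \label{prop:sign}
  Suppose a network has conductance $P/Q$, where $P$ and $Q$ are real
  forms and $Q>0$ on $\R_+^n$.  Then
  \begin{equation*}
    P=z_1\psi_1+\dots+z_n\psi_n,
  \end{equation*}
  where each $\psi_j$ is zero or a real form of the same degree as $Q$,
  and
  \begin{enumerate}[(i)]
  \item $\psi_j$ vanishes at every real zero of $Q^2\partial_j(P/Q)$;
    and
  \item $\psi_j\ge0$ on $\R_+^n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Orient the edges at $a$ away from $a$.  In \eqref{eq:F} take $v$ equal
  to $0$ at $a$ and to $1$ at every other vertex.  This gives
  $P=\sum z_j\psi_j$, where $\psi_j$ is the sum of $\gamma_eQ\delta_e$
  over the edges of kind $j$ at $a$.  Lemma~\ref{lem:drops} gives the
  degree of $\psi_j$, and (i).

  For $z\in\R_+^n$, the value of $u_z$ at a vertex other than a terminal
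  is a convex combination of its values at the neighbors.  By the
  maximum principle, $0\le u_z\le1$.  Since $u_z(a)=0$, the drop along
  each edge at $a$ is nonnegative, and (ii) follows.
\end{proof}

\subsection{Interpolation on a grid}
\label{subsec:grid}

A \textit{slice} of $C\in\PR_n(\R)$ is a function of one variable
obtained by giving fixed positive values to all the other variables.

\begin{lemma}
  \label{lem:slice}
  Every slice $g$ has the form
  \begin{equation*}
    \frac{g(\zeta)}{\zeta}=w_\infty+\sum_k\frac{w_k}{\zeta+s_k},
  \end{equation*}
  a finite sum with $w_\infty\ge0$, $w_k>0$ and $s_k\ge0$.
\end{lemma}

\begin{proof}
  Let $\zeta$ have argument $\varphi\in(0,\pi)$, and let
  $\varphi-\pi/2<\theta<\pi/2$.  Multiplication by $e^{-i\theta}$ moves
  both $\zeta$ and the positive axis into the right half-plane, so
  $\re(e^{-i\theta}g(\zeta))>0$ by homogeneity.  Letting $\theta$ decrease
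  to $\varphi-\pi/2$ gives $\im(g(\zeta)/\zeta)\le0$.

  A real rational function with this property on the upper half-plane is
  of the form $w_\infty-w'\zeta+\sum w_k/(\zeta+s_k)$, with $w'\ge0$,
  $w_k>0$, and $w_\infty$ and the $s_k$ real.  Since $g$ is finite and
  positive on $(0,\infty)$, we have $s_k\ge0$, $w'=0$ and
  $w_\infty\ge0$.
\end{proof}

The next lemma is an instance of the uniqueness of representations of
low index for Chebyshev systems \cite{KS}.

\begin{lemma}
  \label{lem:six}
  Let $g$ and $h$ be slices, and suppose $h$ has at most two poles on the
  Riemann sphere.  If $g=h$ at six distinct positive points, then $g=h$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:slice},
  \begin{equation*}
    r(\zeta):=\frac{g(\zeta)-h(\zeta)}{\zeta}
    =\beta_\infty+\sum_k\frac{\beta_k}{\zeta+s_k}
  \end{equation*}
  with distinct $s_k\ge0$.  Here $\beta_k\ge0$ unless $s_k=0$ or $-s_k$ is
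  a pole of $h$, and $\beta_\infty\ge0$ unless $\infty$ is a pole of $h$.
  Put
  \begin{equation*}
    \omega(s)=s\prod_\sigma(s-\sigma)^2,
  \end{equation*}
  where $-\sigma$ runs over the finite poles of $h$.  Then
  $\deg\omega\le5$, and $\deg\omega\le3$ if $\infty$ is a pole of $h$.

  Let $x_1,\dots,x_6$ be the given points, and expand
  \begin{equation*}
    \frac{\omega(s)}{\prod_i(s+x_i)}=\sum_{i=1}^6\frac{\rho_i}{s+x_i}.
  \end{equation*}
  The sum $\rho=\sum\rho_i$ is the coefficient of $s^5$ in $\omega$.  We
  have
  \begin{equation*}
    0=\sum_i\rho_i\,r(x_i)
    =\rho\beta_\infty+\sum_k\beta_k\frac{\omega(s_k)}{\prod_i(s_k+x_i)},
  \end{equation*}
  and by the choice of $\omega$ every term on the right is nonnegative.
  Hence $\beta_k=0$ unless $\omega(s_k)=0$.  So $r$ has at most three
  poles, all simple and finite.  Since it has six zeros, $r=0$.
\end{proof}

\begin{proposition}
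  \label{prop:algebraic}
  Let $C\in\PR_n(\Q)$ have numerator and denominator of degree at most
  two in each variable.  Let $\ell_1,\dots,\ell_{n-1}$ be distinct
  primes, each at least $13$, and put
  \begin{equation*}
    c_j=4\cos^2(\pi/\ell_j)\quad(j<n),\qquad c_n=1.
  \end{equation*}
  If a rectangle of ratio $C(c_1,\dots,c_n)$ can be tiled by rectangles
  of ratios $c_1,\dots,c_n$, then $C$ is planar.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:BSST} there is a planar $F$ which agrees with $C$
  at $(c_1,\dots,c_n)$.  The conjugates of $c_j=2+2\cos(2\pi/\ell_j)$
  form the set
  \begin{equation*}
    \Lambda_j=\{2+2\cos(2\pi k/\ell_j):1\le k\le(\ell_j-1)/2\},
  \end{equation*}
  which consists of at least six positive numbers.  By the Chinese
  remainder theorem, the Galois group of the cyclotomic field of order
  $\ell_1\cdots\ell_{n-1}$ acts transitively on
  $\Lambda_1\times\dots\times\Lambda_{n-1}$.  Both $F$ and $C$ have
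  rational coefficients, so they agree on
  $\Lambda_1\times\dots\times\Lambda_{n-1}\times\{1\}$.

  Every slice of $C$ has at most two poles.  Applying
  Lemma~\ref{lem:six} in the first variable, we may replace $\Lambda_1$
  by $\R_+$ in the set where $F=C$.  Do the same for the other variables
  in turn.  Then $F=C$ on $\R_+^{n-1}\times\{1\}$, and so everywhere by
  homogeneity.
\end{proof}

\subsection{Variance functions}
\label{subsec:variance}

For integers $\tau_1,\dots,\tau_n$, not all equal, define
\begin{equation*}
  V_\tau(z)=\frac{\sum_{j<k}(\tau_j-\tau_k)^2z_jz_k}{z_1+\dots+z_n},
  \qquad
  t(z)=\frac{\tau_1z_1+\dots+\tau_nz_n}{z_1+\dots+z_n}.
\end{equation*}
Then
\begin{equation}
  \label{eq:variance}
  \sum_jz_j(t-\tau_j)=0,\qquad
  V_\tau=\sum_jz_j(t-\tau_j)^2,\qquad
  \partial_jV_\tau=(t-\tau_j)^2.
\end{equation}
The first two identities give $V_\tau=\sum z_j|t-\tau_j|^2$, and so
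$V_\tau\in\PR_n(\Q)$.

\begin{proposition}
  \label{prop:variance}
  If the $\tau_j$ take at most three values, then $V_\tau$ is planar.  If
  they take four or more values, then $V_\tau$ is not the conductance of
  any network.
\end{proposition}

\begin{proof}
  Suppose first that there are at least four values and that $V_\tau$ is
  a conductance.  Apply Proposition~\ref{prop:sign} with
  $Q=z_1+\dots+z_n$.  By \eqref{eq:variance}, the linear form $\psi_j$
  is a multiple of $\sum_k(\tau_k-\tau_j)z_k$.  If $\tau_j$ is neither
  the largest nor the smallest value, the latter form takes both signs
  on $\R_+^n$, and so $\psi_j=0$.  Choose two such indices $j,k$ with
  $\tau_j\ne\tau_k$.  Then $z_jz_k$ does not occur in $\sum z_i\psi_i$,
  although it occurs in the numerator of $V_\tau$.  This is a
  contradiction.

  For the other assertion, we may group together the variables with the
  same $\tau_j$.  With two values, $V_\tau$ is a multiple of
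  $z_1z_2/(z_1+z_2)$, the conductance of two edges in series.  With three
  values, we may permute and translate so that $\tau=(-r,0,s)$ for
  positive integers $r$ and $s$.  Put $\alpha=t+r$ and $\beta=s-t$.  By
  \eqref{eq:variance},
  \begin{equation}
    \label{eq:balance}
    z_1\alpha+z_2t-z_3\beta=0,\qquad V_\tau=rz_1\alpha+sz_3\beta.
  \end{equation}

  We draw a network in the square $0\le\xi,\eta\le1$, with terminals
  $a=(0,0)$ and $b=(1,1)$.  Let
  \begin{equation*}
    \xi_k=\frac{k-\frac12}{r}\quad(1\le k\le r),\qquad
    \eta_l=\frac{l-\frac12}{s}\quad(1\le l\le s).
  \end{equation*}
  Draw the following directed segments, those of kind $j$ having the
  direction $v_j$.
  \begin{itemize}
  \item Kind $1$, with $v_1=(1,0)$: from $(0,\eta_l)$ to $(1,\eta_l)$
    for each $l$; and from $a$ to $(\xi_k,0)$ and from $(\xi_k,1)$ to $b$
    for each $k$.
  \item Kind $2$, with $v_2=(s,-r)/(r+s)$: the intersection of the square
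    with the line $r\xi+s\eta=m-\frac12$, for $m=1,\dots,r+s$.
  \item Kind $3$, with $v_3=(0,1)$: from $(\xi_k,0)$ to $(\xi_k,1)$ for
    each $k$; and from $a$ to $(0,\eta_l)$ and from $(1,\eta_l)$ to $b$
    for each $l$.
  \end{itemize}
  The function $r\xi+s\eta$ takes each of the values $m-\frac12$ exactly
  once on the points $(0,\eta_l)$, $(\xi_k,1)$, and exactly once on the
  points $(\xi_k,0)$, $(1,\eta_l)$.  Thus at each point of the first
  group one segment of kind $1$ and one of kind $2$ begin, and one of
  kind $3$ ends.  At each point of the second group, one segment of kind
  $1$ and one of kind $2$ end, and one of kind $3$ begins.  Apart from
  $a$ and $b$ there are no other endpoints.

  Take as vertices all endpoints and crossing points, and cut each
  segment at the vertices lying on it.  A piece of kind $j$ with
  displacement $\lambda v_j$ becomes an edge of weight $1/\lambda$.
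  Pieces which coincide along a side of the square are treated as
  parallel edges.  All vertices have rational coordinates, so this is a
  plane network with rational weights.

  We claim that its potential is
  \begin{equation*}
    u(\xi,\eta)=\frac{\xi\alpha+\eta\beta}{r+s}.
  \end{equation*}
  Since $\alpha+\beta=r+s$, we have $u(a)=0$ and $u(b)=1$.  Since
  $s\alpha-r\beta=(r+s)t$, the quantity $\gamma_ez_{j(e)}\,du(e)$ equals
  \begin{equation*}
    \frac{z_1\alpha}{r+s},\qquad\frac{z_2t}{r+s},\qquad
    \frac{z_3\beta}{r+s}
  \end{equation*}
  on the edges of kinds $1$, $2$ and $3$, respectively.  It is constant
  along each segment, so a segment passing through a vertex contributes
  nothing to Kirchhoff's law there.  At an endpoint other than a
  terminal, the law reduces to the first identity in
  \eqref{eq:balance}.  This proves the claim.

  At $a$ there begin $r$ segments of kind $1$ and $s$ of kind $3$.  By
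  \eqref{eq:F} and the second identity in \eqref{eq:balance}, the
  conductance is $V_\tau/(r+s)$.  Hence $V_\tau$ is planar.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:three}}
\label{subsec:proof-three}

Indices are taken modulo $3$.  Both $p$ and $q$ are invariant under
cyclic permutations of the variables.

\subsubsection{The function $C_0$ is in $\PR_3(\Q)$}

Let $B(x,y)=x^2+(3x+y)^2$.  The quadratic form
$\sum_jz_jB(t_{j+1},t_{j+2})$ in $t_1,t_2,t_3$ has the matrix
\begin{equation*}
  M(z)=\begin{pmatrix}
    z_2+10z_3&3z_3&3z_2\\
    3z_3&z_3+10z_1&3z_1\\
    3z_2&3z_1&z_1+10z_2
  \end{pmatrix}.
\end{equation*}
Expansion gives $\det M=p$.  The row sums of the adjugate of $M$ are
\begin{align*}
  T_1&=z_1^2+79z_1z_2-23z_2z_3+7z_3z_1,\\
  T_2&=z_2^2+79z_2z_3-23z_3z_1+7z_1z_2,\\
  T_3&=z_3^2+79z_3z_1-23z_1z_2+7z_2z_3,
\end{align*}
and $T_1+T_2+T_3=q$.  Therefore
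\begin{equation}
  \label{eq:schur}
  \frac1{C_0(z)}=\one^{\mathsf T}M(z)^{-1}\one.
\end{equation}
For $z\in\Pi^3$ the Hermitian part of $M(z)$ is positive definite, and
so is that of its inverse.  Thus $p$ and $q$ have no zeros in $\Pi^3$
and $\re C_0>0$ there.

Differentiating \eqref{eq:schur} and using $M^{-1}\one=T/p$, where
$T=(T_1,T_2,T_3)^{\mathsf T}$, we find
\begin{equation}
  \label{eq:W}
  q^2\,\partial_jC_0=T_{j+1}^2+(3T_{j+1}+T_{j+2})^2.
\end{equation}

\subsubsection{The real zeros}
\label{subsubsec:zeros}

We show that a real quadratic form $g$ which vanishes at all the real
common zeros of $T_2$ and $T_3$ is a linear combination of $T_2$ and
$T_3$.  Write
\begin{align*}
  T_2&=z_1(7z_2-23z_3)+z_2^2+79z_2z_3,\\
  T_3&=z_1(79z_3-23z_2)+z_3^2+7z_2z_3.
\end{align*}
The two coefficients of $z_1$ are linearly independent, as
$7\cdot79-23^2=24$.  One common zero is $(1,0,0)$.  For others, put
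$z_2=s$ and $z_3=1$.  The two equations for $z_1$ have a real solution
whenever
\begin{equation*}
  \Delta(s)=(s^2+79s)(79-23s)-(1+7s)(7s-23)
  =-23s^3-1787s^2+6395s+23
\end{equation*}
vanishes.  Since $\Delta(-1)<0<\Delta(0)$ and the leading coefficient is
negative, $\Delta$ has three distinct real roots.

Now $g(1,0,0)=0$, so $g$ has no term in $z_1^2$.  Subtracting a
combination of $T_2$ and $T_3$ removes the terms in $z_1z_2$ and
$z_1z_3$.  What remains is a quadratic form in $(z_2,z_3)$ which
vanishes at $(s,1)$ for three values of $s$, and so it is zero.

By cyclic symmetry, the same statement holds for each pair $T_{j+1}$,
$T_{j+2}$.

\subsubsection{The function $C_0$ is not a conductance}

Suppose it is.  By Proposition~\ref{prop:sign}, equation \eqref{eq:W}
and \S\ref{subsubsec:zeros}, there are real numbers $\alpha_j,\beta_j$
such that
\begin{equation*}
  p=\sum_jz_j(\alpha_jT_{j+1}+\beta_jT_{j+2}),\qquad
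  \alpha_jT_{j+1}+\beta_jT_{j+2}\ge0\ \text{ on }\R_+^3.
\end{equation*}
A cyclic permutation of the variables fixes $p$ and $\R_+^3$, and
permutes the $T_j$ in the same way as the $z_j$.  Averaging over the
three permutations, we may assume that $\alpha_j=\alpha$ and
$\beta_j=\beta$ do not depend on $j$.  The coefficients of $z_1^2z_2$ and
$z_1^2z_3$ then give
\begin{equation*}
  7\alpha-22\beta=1,\qquad-22\alpha+79\beta=10,
\end{equation*}
so that $\alpha=13/3$ and $\beta=4/3$.  Hence $13T_2+4T_3\ge0$ on
$\R_+^3$, and therefore on its closure.  But at $(14,1,0)$ we have
$T_2=99$ and $T_3=-322$, so that $13T_2+4T_3=-1$.  This is a
contradiction.

\subsubsection{There is no tiling}

The forms $p$ and $q$ have degree two in each variable, and $C_0$ is not
planar.  Proposition~\ref{prop:algebraic}, with the primes $13$ and
$17$, completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}}
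\label{subsec:proof-main}

It is immediate that (i) implies (ii) and that (iii) implies (iv).  That
(i) implies (iii) was noted in Subsection~\ref{subsec:plane}.

\subsubsection{Proof that each of (ii) and (iv) implies (v)}

Suppose (v) fails.  Then either $n\ge3$ and $d\ge3$, or $n\ge4$ and
$d\ge2$.  In the first case let $m=3$ and $C=C_0$.  In the second let
$m=4$ and $C=V_{(1,2,3,4)}$.  We may regard $C$ as a member of
$\PR_n(\Q)$ of degree at most $d$.

By Theorem~\ref{thm:three} or Proposition~\ref{prop:variance}, $C$ is not
the conductance of a network with $m$ kinds.  A network with $n$ kinds
and conductance $C$ would give one, on changing every kind greater than
$m$ to $m$.  So (ii) fails.

Choose $c_1,\dots,c_m$ as in Proposition~\ref{prop:algebraic}, using
primes from among $13$, $17$ and $19$, and let $c_j=1$ for $j>m$.  That
proposition shows that (iv) fails.

\subsubsection{Proof that (v) implies (i)}

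If $d=1$, then $C$ is a linear form with nonnegative rational
coefficients, and parallel edges realize it.

If $n\le2$, choose algebraically independent positive numbers
$c_1,\dots,c_n$.  By Theorems~\ref{thm:FLR} and~\ref{thm:BSST}, some
planar $F$ agrees with $C$ at this point.  Hence $F=C$.

It remains to treat $C=P/Q\in\PR_3(\Q)$, with $P$ quadratic and
$Q=l_1z_1+l_2z_2+l_3z_3$, in lowest terms over $\Q$.  Since $Q$ has no
zero in $\R_+^3$, we may assume that all $l_j\ge0$.

Suppose some $l_j$ is zero, say $l_3=0$.  Slices grow at most linearly by
Lemma~\ref{lem:slice}, so $P$ has no term in $z_3^2$ and
\begin{equation*}
  C(z)=z_3\,\mu(z_1,z_2)+C(z_1,z_2,0).
\end{equation*}
Letting $z_3$ tend to infinity along rays in the right half-plane shows
that $\mu$ is real and nonnegative on $\Pi^2$.  Being holomorphic, it is a
nonnegative rational constant.  The second summand has nonnegative real
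part on $\Pi^2$.  By the open mapping theorem and homogeneity, it is
either zero or in $\PR_2(\Q)$.  Thus $C$ is planar by the case $n\le2$.

Now suppose all $l_j>0$.  After rescaling the variables,
$Q=z_1+z_2+z_3$, and we can write
\begin{equation*}
  C=\sum_ja_jz_j+\frac1Q\sum_{j<k}b_{jk}z_jz_k
\end{equation*}
with rational $a_j$ and $b_{jk}$.  If $e_1,e_2,e_3$ is the standard
basis, then $a_j=C(e_j)\ge0$.  For real $x$ with $Q(x)=0$, the point
$ix+\epsilon\one$ is in $\Pi^3$ for $\epsilon>0$, and
\begin{equation*}
  3\epsilon\,C(ix+\epsilon\one)\longrightarrow-P(x)
  \quad\text{as }\epsilon\to0.
\end{equation*}
So $-P$ is positive semidefinite on the plane $Q=0$.  Diagonalizing over
$\Q$, we have on this plane
\begin{equation*}
  -P(x)=\sum_{m=1}^2\lambda_m\Bigl(\sum_j\tau^{(m)}_jx_j\Bigr)^2,
\end{equation*}
with rational $\lambda_m\ge0$ and integers $\tau^{(m)}_j$.  Taking
$x=e_j-e_k$ gives
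$b_{jk}=\sum_m\lambda_m(\tau^{(m)}_j-\tau^{(m)}_k)^2$.  Consequently
\begin{equation*}
  C=\sum_ja_jz_j+\lambda_1V_{\tau^{(1)}}+\lambda_2V_{\tau^{(2)}},
\end{equation*}
where a term is omitted if $\tau^{(m)}$ is constant.  Each nonzero term
is planar, by Proposition~\ref{prop:variance} in the case of the last
two.  Hence $C$ is planar.\qed

\section{Examples}
\label{sec:examples}

We illustrate the construction of Subsection~\ref{subsec:variance} and
the role of the arithmetic hypotheses, and end with a question.

\subsection{The smallest network}
\label{subsec:smallest}

For $r=s=1$, the vertices in the proof of
Proposition~\ref{prop:variance} are the two terminals, the midpoints of
the sides of the square, and its center.  There are four edges of kind
$1$ and four of kind $3$, all of weight $2$, and two edges of kind $2$
and weight $1$.  The conductance is
\begin{equation*}
  \frac{z_1z_2+z_2z_3+4z_1z_3}{2(z_1+z_2+z_3)}.
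\end{equation*}
Its derivative with respect to $z_2$ vanishes when $z_1=z_3$.  In a
network built from single edges by series and parallel connections, no
drop vanishes on $\R_+^3$.  So by \eqref{eq:rayleigh}, such connections
alone cannot give the case $(n,d)=(3,2)$ of Theorem~\ref{thm:main}.

\subsection{Other ratios}
\label{subsec:ratios}

If $c_1$ and $c_2$ are positive and algebraically independent, then a
planar function which agrees with $C_0$ at $(c_1,c_2,1)$ equals $C_0$.
So the conclusion of Theorem~\ref{thm:three} holds for these ratios too.
By Nesterenko's theorem \cite{Nes}, one may take $c_1=\pi$ and
$c_2=e^\pi$.

Some independence is necessary.  If $c_2$ is rational, then
$C_0(z_1,c_2z_3,z_3)$ is in $\PR_2(\Q)$, and a rectangle of ratio
$C_0(c_1,c_2,1)$ can be tiled by squares and rectangles of ratio $c_1$.

For the same reason that a rectangle of rational ratio can be cut into
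squares, adding rational ratios to the list in Theorem~\ref{thm:three}
changes nothing.  This gives counterexamples with $n$ distinct algebraic
ratios for every $n\ge3$.

\subsection{Adding parallel edges}
\label{subsec:parallel}

A function which is not a conductance may become planar when a linear
term is added.  For instance,
\begin{equation*}
  V_{(1,2,3,4)}+2(z_2+z_3)=\frac{9XY}{X+Y},\qquad
  X=z_1+\tfrac23z_2+\tfrac13z_3,\quad Y=\tfrac13z_2+\tfrac23z_3+z_4,
\end{equation*}
and the right side is planar.  The linear term removes the real zeros on
which Proposition~\ref{prop:sign} depends.  Our argument therefore says
nothing about approximation, and we do not know whether $C_0$ is a
locally uniform limit of planar functions on $\Pi^3$.

\end{document}
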